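\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\title{Calabi-Yau deformations via marked Hochschild chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Nilp}{Nilp}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

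\begin{document}
\begin{abstract}
De Thanhoffer de V\"olcsey and Van den Bergh proved that the deformations of a
Calabi-Yau algebra are governed by a DG-Lie algebra whose cohomology is negative
cyclic homology with Menichi's bracket, and that all obstructions die in periodic
cyclic homology. We give a short and elementary proof. The homotopy Cartan
calculus, including the $L_\infty$-action of Daletskii and Tsygan, is replaced by
one telescoping identity for Hochschild chains with a marked entry, together with
a finite filtration.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We work over a field $k$ of characteristic zero. Following Ginzburg \cite{Gi}, a
$d$-Calabi-Yau algebra is an algebra $A$ which is perfect as a bimodule, together
with an isomorphism $\RHom_{A^e}(A,A^e)\cong\Sigma^{-d}A$ in $D(A^e)$. Such an
isomorphism is encoded by a class in the negative cyclic homology group
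$\HC^-_d(A)$ (see \S\ref{sec:cy}). We fix $A$ and a cycle $\eta$ representing this
class.

Write $\Nilp$ for the category of finite dimensional commutative local
$k$-algebras $(R,\m)$ with residue field $k$. The Calabi-Yau deformations of
$(A,\eta)$ over $R$ form a groupoid $\Def_{A,\eta}(R)$. A DG-Lie algebra $\DD$ also
gives a groupoid $\MC(\DD\otimes\m)$, made of Maurer-Cartan elements and gauge
transformations. Our aim is a simple proof of the following result, which combines
the three theorems in the introduction of \cite{TV}.

\begin{theorem}[de Thanhoffer de V\"olcsey, Van den Bergh]\label{main}
There is a DG-Lie algebra $\DD=\DD(A,\eta)$ with the following properties.
\begin{enumerate}
\item There are full and essentially surjective functors
$\MC(\DD\otimes\m)\to\Def_{A,\eta}(R)$, forming a morphism of pseudo-functors on
$\Nilp$ (Theorem~\ref{control} below).
\item There is an explicit quasi-isomorphism $\Psi:\DD\to\Sigma^{-d+1}\CC^-(A)$ to
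the shifted negative cyclic complex. In particular $\Def_{A,\eta}$ has tangent
space $\HC^-_{d-2}(A)$ (Theorem~\ref{qis}).
\item On cohomology $\Psi$ carries the bracket of $\DD$ to Menichi's string
topology bracket \cite{Me} (Theorem~\ref{bracket}).
\item For every small extension in $\Nilp$, all obstruction classes lie in the
kernel of $\HC^-_{d-3}(A)\to\HC^{\mathrm{per}}_{d-3}(A)$
(Theorem~\ref{obstruction}).
\end{enumerate}
\end{theorem}

The proof in \cite{TV} imports three results from noncommutative calculus.
Part~(2) uses the Cartan homotopy formula for a contraction operator $I_x$, and
part~(3) uses a second homotopy, which computes the commutator of $I_y$ with a Lie
derivative $L_x$ \cite{TT}. Part~(4) uses the Daletskii-Tsygan theorem
\cite{DT,Ts}, which extends these operators to an $L_\infty$-action. One then forms
semi-direct products of $L_\infty$-algebras, twists them, and inverts an
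$L_\infty$-quasi-isomorphism.

We assume none of these results, and no $L_\infty$-structure occurs below. Instead
we consider Hochschild chains in which one entry is marked. On these,
multiplication by the periodicity variable $u$ is null-homotopic, by a telescoping
sum (Lemma~\ref{key}). The Lie derivative $L_x$ factors through marked chains,
since one can mark the output of $x$. All that is needed about $I_x$ follows in a
few lines, and (2) and (3) become short computations.

For (4) we lift a deformation to a product which need not be associative, and we
correct its periodic differential by a single term so that it squares to zero. It
then suffices to show that every periodic class of $A$ lifts to the corrected
complex. We filter the base ring so that the associator has the top weight. All
the terms which would call for higher homotopies then have too large a weight to
matter, and the graded pieces of positive weight are acyclic.

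We take for granted the Maurer-Cartan formalism, the description of Hochschild
(co)homology and the cap product by derived functors, and the fact that the Lie
derivative is an action, recalled in \eqref{lie}. The application of formality to
commutative $A$ in \cite[\S11]{TV} is a separate result which we do not revisit.

\begin{remark}
Up to sign conventions $\DD$ and $\Psi$ are those of \cite{TV}.
Sections \ref{sec:cy} and \ref{sec:lie} and the proof of Theorem~\ref{qis} are
condensed versions of arguments given there. The homotopy in Lemma~\ref{key} is
Rinehart's \cite{Ri}, for one particular derivation, and the weight argument in
\S\ref{sec:obs} comes from Goodwillie's proof of nil-invariance \cite{Go}. Marked
chains appear in the work of Kaledin \cite[\S3]{Ka}. He obtains the Gauss-Manin
connection from the vanishing of their periodic homology, by comparing the
$k$-linear and $R$-linear cyclic complexes of a first order deformation; we borrow
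this comparison. The principle that nil-invariance annihilates obstructions is due
to Pridham \cite{Pr}, who applied it to semiregularity maps by means of derived
deformation theory.

Among later treatments, Fiorenza and Kowalzig \cite{FK} generalize (3) using an
explicit Gelfand-Daletskii-Tsygan homotopy, and Iwanari \cite{Iw} trivializes the
action of cochains on the periodic complex using the homotopy calculus operad.
What is added here is the proof of Proposition~\ref{cartan}, which needs no second
homotopy, and the filtration in \S\ref{sec:obs}, which makes Goodwillie's argument
apply directly to a non-associative lift.
\end{remark}

\section{Notation and conventions}
Algebras are unital, $\otimes$ means $\otimes_k$, and commutators are graded.
Degrees $|x|$ are cohomological, and $X_n=X^{-n}$. We regard the shift $\Sigma^rX$
as $X\otimes\Sigma^rk$, so that operators on $X$ act on $\Sigma^rX$ without extra
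signs. We write $v\sim w$ if $v-w$ is a boundary.

\section{Preliminaries on cyclic complexes and marked chains}
In this section $A$ is an arbitrary $k$-algebra, with multiplication $\mu$.

\subsection{The cyclic complexes}
For $a=(a_0,\dots,a_n)\in A^{\otimes n+1}$ put
\begin{gather*}
ta=(-1)^n(a_n,a_0,\dots,a_{n-1}),\qquad sa=(1,a_0,\dots,a_n),\\
\partial_la=(-1)^l(a_0,\dots,a_la_{l+1},\dots,a_n)\quad(0\le l<n),\qquad
\partial_na=\partial_0ta,
\end{gather*}
and $b=\sum_{l\le n}\partial_l$, $b'=\sum_{l<n}\partial_l$,
$B=s\sum_{r=0}^nt^r$, as in \cite[Ch.~2]{Lo}. The definitions give
\begin{equation}\label{faces}
\partial_0\partial_l=-\partial_{l-1}\partial_0,\quad
\partial_lt=t\partial_{l-1}\quad(1\le l\le n),\qquad bs=1-t-sb'.
\end{equation}
Let $C=C(A)=\bigoplus_nA\otimes(A/k)^{\otimes n}$ be the normalized Hochschild
complex. We abbreviate the negative and periodic cyclic complexes to
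\[
M=M(A)=C[[u]],\qquad P=P(A)=M[u^{-1}],
\]
where $|u|=2$ and the differential is $D=b+uB$. Let $\pi:M\to C$ be the constant
term. By writing $v=\pi v+uv'$ one sees that, for $v,w\in M$,
\begin{equation}\label{conn}
Dv=uw\quad\Longrightarrow\quad w\sim B\pi v.
\end{equation}

\subsection{The action of cochains}
Let $\g=\g(A)$ be the DG-Lie algebra of normalized Hochschild cochains. Thus
$\g^p=\Hom((A/k)^{\otimes p+1},A)$, the bracket is Gerstenhaber's, and the
differential is $\delta=[\mu,-]$. For $x\in\g^p$ let $x_i$ be the operation which
replaces the entries $a_i,\dots,a_{i+p}$ of a tensor by $x(a_i,\dots,a_{i+p})$. The
Lie derivative and the cap product are given on $C_n$ by
\[
L_x=\sum_{i=1}^{n-p}(-1)^{pi}x_i+\sum_{r=0}^{p}x_0t^r,\qquad
x\cap a=\partial_0x_1a,
\]
where a term is zero if there are too few entries. The first formula gives $b$ for
$x=\mu$. We extend all operators $u$-linearly. Then $M$ is a DG-module over $\g$:
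\begin{equation}\label{lie}
[L_x,L_y]=L_{[x,y]},\qquad [b,L_x]=L_{\delta x},\qquad [B,L_x]=0.
\end{equation}
See \cite{TT}, or \cite[\S3.1]{Iw} for the direct verification. Our conventions
differ from those of \cite{TV} by the substitution $x\mapsto(-1)^{|x|}x$.

For a commutative $k$-algebra $R$, multilinear extension is a morphism of DG-Lie
algebras $\g(A)\otimes R\to\g(A\otimes R)$. Here, as in $M(A\otimes R)$ and
$P(A\otimes R)$, we view $A\otimes R$ as an algebra \emph{over $k$}.

\subsection{Marked chains}
Let $A[\e]=A\otimes k[\e]/(\e^2)$ with $|\e|=0$. Let $C^\e\subset C(A[\e])$ be
spanned by the tensors $(a_0,\dots,\e a_i,\dots,a_n)$ with all $a_j\in A$. We say
that such a tensor is \emph{marked at $i$}. Then $M^\e=C^\e[[u]]$ is a direct
summand of the DG-$\g$-module $M(A[\e])$, and \eqref{conn} holds in it. Erasing the
mark is a morphism of DG-$\g$-modules $\sigma:M^\e\to M$. For $x\in\g$ the operator
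$L_{\e x}$ maps $M$ to $M^\e$, and
\[
\sigma L_{\e x}=L_x.
\]
For a tensor $w\in C^\e_n$ marked at $i$ define
\[
h_0w=\begin{cases}\partial_0w&\text{if }i=1,\\0&\text{if }i\ne1,\end{cases}
\qquad
h_1w=\begin{cases}s(1+t+\dots+t^{n-i})w&\text{if }i\ge1,\\
0&\text{if }i=0.\end{cases}
\]
Both formulas preserve degenerate tensors, so they are well defined.

\begin{lemma}\label{key}
The operator $h=h_0+uh_1$ on $M^\e$ satisfies $[D,h]=u$. If $w\in C^\e$ is marked
at $0$ then $hBw=w$.
\end{lemma}
\begin{proof}
We must check that $[B,h_1]=0$, $[b,h_0]=0$ and $[B,h_0]+[b,h_1]=1$. First,
$Bh_1=h_1B=0$, since both composites insert $1$ twice.

Let $w\in C^\e_n$ be marked at $i$. If $i=1$ then
$h_0bw=\sum_{l\ge1}\partial_0\partial_lw=-bh_0w$ by \eqref{faces}. If $i=2$ then
$h_0bw=\partial_0(\partial_0+\partial_1)w=0=bh_0w$. For other $i$ both terms
vanish. So $[b,h_0]=0$.

The operator $h_0B$ rotates the mark to position $0$. If $i=0$ this gives
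$h_0Bw=w$, while $h_0w=h_1w=h_1bw=0$. This settles the case $i=0$ and the last
assertion. If $i\ge1$ it gives $h_0Bw=t^{n-i+1}w$, and by \eqref{faces}
\[
bh_1w=w-t^{n-i+1}w-sb'\sum_{r=0}^{n-i}t^rw.
\]
Also by \eqref{faces},
$b't^r=t^r\sum_{l<n-r}\partial_l+t^{r-1}\sum_{l>n-r}\partial_l$. Summing over $r$
we find
\[
sb'\sum_{r=0}^{n-i}t^rw
=\sum_{l<i}s\sum_{r=0}^{n-i}t^r\partial_lw
+\sum_{l\ge i}s\sum_{r=0}^{n-1-i}t^r\partial_lw .
\]
Now $\partial_lw$ is marked at $i-1$ if $l<i$, and at $i$ if $l\ge i$ (except when
$l=i=n$, where it is marked at $0$ and the inner sum is empty). So the $l$-th term
is $h_1\partial_lw$, unless $(i,l)=(1,0)$. In that case it is $Bh_0w$, and
$h_1\partial_0w=0$. The total is $h_1bw+Bh_0w$, as required.
\end{proof}

\subsection{The contraction}
For $x\in\g$ we define an operator of degree $|x|+1$ on $M$ by
\[
I_x=\sigma hL_{\e x}.
\]
When written out this is, up to sign conventions, the operator $i_x+uS_x$ of
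\cite{Ge,TT}. We will only use the factored form. The only term of $L_{\e x}c$
marked at $1$ is $(-1)^{|x|}(\e x)_1c$, so
\begin{equation}\label{cap}
\pi I_xc=(-1)^{|x|}\,x\cap\pi c.
\end{equation}

\begin{proposition}\label{cartan}
For every $x\in\g$ we have
\begin{equation}\label{c1}
[D,I_x]+I_{\delta x}=uL_x.
\end{equation}
If $x,y\in\g$ are cocycles and $c\in M$ is a cycle then
\begin{align}
L_xc&\sim(-1)^{|x|}B(x\cap\pi c),\label{c2}\\
[L_x,I_y]c&\sim(-1)^{|x|}I_{[x,y]}c.\label{c3}
\end{align}
\end{proposition}
\begin{proof}
By Lemma~\ref{key} and \eqref{lie},
\[
[D,I_x]=\sigma[D,h]L_{\e x}-\sigma h[D,L_{\e x}]=uL_x-I_{\delta x}.
\]
If $x$ and $c$ are closed this gives $DI_xc=uL_xc$, and \eqref{c2} follows from
\eqref{conn} and \eqref{cap}. Next, by \eqref{lie},
\[
[L_x,I_y]=\sigma[L_x,h]L_{\e y}+(-1)^{|x|}I_{[x,y]}.
\]
As $L_{\e y}c$ is a cycle, it suffices to show that $[L_x,h]$ sends every cycle
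$w\in M^\e$ to a boundary. This operator commutes with $D$, because $[D,L_x]=0$ and
$[D,h]=u$. From $Dhw=uw$ and \eqref{conn} we get $w\sim Bw_0$, where
$w_0=h_0\pi w$ is marked at $0$. Then $L_xw_0$ is also marked at $0$, and
Lemma~\ref{key} gives
\[
[L_x,h]Bw_0=L_xhBw_0-hBL_xw_0=L_xw_0-L_xw_0=0.\qedhere
\]
\end{proof}

\section{Preliminaries on Calabi-Yau algebras and their deformations}
\label{sec:cy}
Let $R\in\Nilp$ and let $E$ be an $R$-algebra which is flat, and hence free, over
$R$. In this section $E^e$ and all homology groups are formed over $R$. One calls
$E$ \emph{smooth} if it has a finite resolution by finitely generated projective
$E^e$-modules. In that case, with $E^\vee=\RHom_{E^e}(E,E^e)$, there is an
isomorphism
\begin{equation}\label{dual}
E\otimes^L_{E^e}X\cong\RHom_{E^e}(E^\vee,X),
\end{equation}
natural in $X\in D(E^e)$. So a class $\nu\in\HH_d(E)$ is the same as a morphism
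$E^\vee\to\Sigma^{-d}E$. We call $\nu$ \emph{nondegenerate} if this morphism is
invertible, that is, if it is a $d$-Calabi-Yau structure over $R$. The first
assertion below is Van den Bergh duality \cite{VdB}.

\begin{lemma}\label{pd}
Let $E$ be smooth and $\nu\in\HH_d(E)$ nondegenerate. Then
$-\cap\nu:\HH^i(E)\to\HH_{d-i}(E)$ is bijective for all $i$. Moreover
$\HC^-_i(E)=0$ for $i>d$, and $\pi:\HC^-_d(E)\to\HH_d(E)$ is bijective.
\end{lemma}
\begin{proof}
Up to sign the cap product is the action of $\Ext^\bullet_{E^e}(E,E)$ on $X=E$ in
\eqref{dual}. So $-\cap\nu$ is composition with an isomorphism. In particular
$\HH_i(E)=0$ for $i>d$. The leading coefficient of a negative cyclic cycle of
homological degree $>d$ is therefore a $b$-boundary. Removing leading coefficients
one after another shows that the cycle is a boundary. The last claim follows from
the exact sequence $\HC^-_{d+2}\to\HC^-_d\to\HH_d\to\HC^-_{d+1}$.
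\end{proof}

A $d$-Calabi-Yau structure may thus be viewed as a class in $\HC^-_d(E)$ whose
image under $\pi$ is nondegenerate. From now on $A$ is a $d$-Calabi-Yau $k$-algebra
and $\eta\in M_d$ is a cycle representing its structure.

An object of $\Def_{A,\eta}(R)$ is a flat $R$-algebra $E$ with an identification
$E/\m E=A$ and a class in $\HC^-_d(E)$ which reduces to $[\eta]$. Morphisms are
$R$-algebra isomorphisms which respect the identifications and the classes. By the
next lemma these objects are exactly the Calabi-Yau deformations.

\begin{lemma}
Every object of $\Def_{A,\eta}(R)$ is $d$-Calabi-Yau over $R$.
\end{lemma}
\begin{proof}
Let $X$ be an $R$-flat $E^e$-module and $V\to X/\m X$ a surjection from a finitely
generated projective $A^e$-module. As $\m$ is nilpotent, it lifts to a surjection
$V'\to X$ from a finitely generated projective $E^e$-module. The new kernel is
$R$-flat and reduces to the old one. Starting with $X=E$ we can therefore lift a
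finite resolution of $A$ term by term, and $E$ is smooth. The cone $Y$ of
$E^\vee\to\Sigma^{-d}E$ satisfies $Y\otimes^L_Rk=0$. Since $R$ has a finite
filtration by ideals with quotients $k$, it follows that $Y=0$.
\end{proof}

\section{The DG-Lie algebra $\DD(A,\eta)$}\label{sec:lie}
Following \cite[\S8]{TV}, let $\DD$ be the semi-direct product
$\g\ltimes\Sigma^{-d-1}M$, twisted by the Maurer-Cartan element $(0,\eta)$. Thus
$\DD^p=\g^p\oplus M_{d+1-p}$, and for $(x,\xi)\in\DD^p$ and $(y,\zeta)\in\DD^q$
\begin{align*}
[(x,\xi),(y,\zeta)]&=\bigl([x,y],\,L_x\zeta-(-1)^{pq}L_y\xi\bigr),\\
\delta(x,\xi)&=\bigl(\delta x,\,D\xi-(-1)^pL_x\eta\bigr).
\end{align*}
For $\alpha=(x,\xi)\in\DD^1\otimes\m$ this gives
\begin{equation}\label{mc}
\delta\alpha+\tfrac12[\alpha,\alpha]
=\bigl(\delta x+\tfrac12[x,x],\ (D+L_x)(\eta+\xi)\bigr).
\end{equation}
The objects of $\MC(\DD\otimes\m)$ are the $\alpha$ for which \eqref{mc} vanishes.
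Its morphisms are given by the action of the group $\exp(\DD^0\otimes\m)$:
\[
\exp(\gamma)*\alpha=e^{\ad\gamma}\alpha
-\frac{e^{\ad\gamma}-1}{\ad\gamma}\,\delta\gamma.
\]

The first component of \eqref{mc} is the associator of the unital product $\mu+x$
on $A\otimes R$. If it vanishes, the negative cyclic complex of this algebra over
$R$ is $(M\otimes R,D+L_x)$, and the second component vanishes exactly when
$\eta+\xi$ is a cycle. So a Maurer-Cartan element defines a deformation
\[
\Phi(x,\xi)=(A\otimes R,\ \mu+x,\ [\eta+\xi]).
\]

\begin{theorem}\label{control}
$\Phi$ extends to a full and essentially surjective functor
$\MC(\DD\otimes\m)\to\Def_{A,\eta}(R)$, compatible with base change in $R$.
\end{theorem}
\begin{proof}
Every gauge transformation is uniquely a product $\exp(0,\zeta)\exp(f,0)$. Since
$\delta(f,0)=-([f,\mu],L_f\eta)$, the factor $\exp(f,0)$ replaces
$(\mu+x,\eta+\xi)$ by $(e^{\ad f}(\mu+x),e^{L_f}(\eta+\xi))$. This is transport of
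structure along the linear automorphism $e^f$ of $A\otimes R$. The factor
$\exp(0,\zeta)$ sends $(x,\xi)$ to $(x,\xi-(D+L_x)\zeta)$, which does not change
$\Phi(x,\xi)$. Hence the homomorphism $\exp(0,\zeta)\exp(f,0)\mapsto e^f$ makes
$\Phi$ a functor. It visibly commutes with base change.

Given a deformation $E$, lift a basis of $A$ containing $1$ to an $R$-basis of $E$
containing $1$. This identifies $E$ with $(A\otimes R,\mu+x)$ for some
$x\in\g^1\otimes\m$. A cycle representing the given class reduces to $\eta+Dv$ for
some $v\in M$. After subtracting $(D+L_x)v$ it has the form $\eta+\xi$ with
$\xi\in M_d\otimes\m$. So $\Phi$ is essentially surjective.

A morphism $\Phi(x,\xi)\to\Phi(x',\xi')$ fixes $1$ and is the identity modulo $\m$,
so it equals $e^f$ with $f\in\g^0\otimes\m$. After applying $\exp(f,0)$ we may
assume that it is the identity. Then $x=x'$ and $\xi-\xi'=(D+L_x)\zeta$ with
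$\zeta\in M_{d+1}\otimes R$. The reduction of $\zeta$ is a cycle, so it equals some
$Dv$ by Lemma~\ref{pd}. Subtracting $(D+L_x)v$ from $\zeta$ we obtain
$\zeta\in M_{d+1}\otimes\m$. Now $\exp(0,\zeta)$ is a preimage of the given
morphism, and $\Phi$ is full.
\end{proof}

\section{The homology of $\DD(A,\eta)$ and its bracket}
\begin{theorem}\label{qis}
The formula
\[
\Psi(x,\xi)=u\xi-(-1)^{|x|}I_x\eta
\]
defines a quasi-isomorphism $\DD\to\Sigma^{-d+1}M$. Thus
$H^p(\DD)\cong\HC^-_{d-1-p}(A)$.
\end{theorem}
\begin{proof}
For $|x|=p$, \eqref{c1} gives
\[
D\Psi(x,\xi)=u\bigl(D\xi-(-1)^pL_x\eta\bigr)+(-1)^pI_{\delta x}\eta
=\Psi\delta(x,\xi).
\]
The subcomplex of $\DD$ where $x=0$ is mapped isomorphically onto $uM$. By
\eqref{cap} the induced map between the quotients $\g$ and $C$ is given by
\begin{equation}\label{piPsi}
\pi\Psi(x,\xi)=-x\cap\pi\eta,
\end{equation}
and this is a quasi-isomorphism by Lemma~\ref{pd}.
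\end{proof}

Together with Theorem~\ref{control} this identifies the isomorphism classes of
first order deformations with $H^1(\DD)\cong\HC^-_{d-2}(A)$.

Lemma~\ref{pd} transports the cup product to a product on $\HH_\bullet(A)$, which
is determined by $(x\cap\pi\eta)\cdot c=x\cap c$. Menichi's bracket of
$c\in\HC^-_n(A)$ and $c'\in\HC^-_{n'}(A)$ is
\[
\{c,c'\}=(-1)^{n+d}B(\pi c\cdot\pi c')\in\HC^-_{n+n'-d+1}(A).
\]

\begin{theorem}\label{bracket}
For cocycles $\alpha,\beta\in\DD$ we have
$\Psi[\alpha,\beta]=\{\Psi\alpha,\Psi\beta\}$ in $\HC^-_\bullet(A)$.
\end{theorem}
\begin{proof}
Let $\alpha=(x,\xi)$ and $\beta=(y,\zeta)$ have degrees $p$ and $q$. Then
$\delta x=\delta y=0$ and $D\xi=(-1)^pL_x\eta$. By \eqref{c1} and \eqref{c3}
\[
uL_y\xi\sim(-1)^{p+q}I_yL_x\eta,\qquad
I_{[x,y]}\eta\sim(-1)^pL_xI_y\eta-(-1)^{pq}I_yL_x\eta.
\]
When we substitute these, the terms $I_yL_x\eta$ cancel:
\begin{align*}
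\Psi[\alpha,\beta]&=uL_x\zeta-(-1)^{pq}uL_y\xi-(-1)^{p+q}I_{[x,y]}\eta\\
&\sim uL_x\zeta-(-1)^qL_xI_y\eta=L_x\Psi\beta.
\end{align*}
By \eqref{c2} and \eqref{piPsi} the class of $L_x\Psi\beta$ is
\[
(-1)^pB(x\cap\pi\Psi\beta)=(-1)^{p+1}B(\pi\Psi\alpha\cdot\pi\Psi\beta).
\]
This is the required sign, since $\Psi\alpha$ has homological degree $n=d-1-p$.
\end{proof}

\section{Obstructions}\label{sec:obs}
Let $(R,\m)\in\Nilp$ and let $0\ne\tau\in\m$ satisfy $\tau\m=0$, so that
$R\to R/k\tau$ is a small extension. Take a Maurer-Cartan element over $R/k\tau$
and lift it arbitrarily to $\alpha=(x,\xi)\in\DD^1\otimes\m$. Then
\begin{equation}\label{curv}
\delta\alpha+\tfrac12[\alpha,\alpha]=\tau(\omega,\chi)
\end{equation}
for a cocycle $(\omega,\chi)\in\DD^2$. Its class in $H^2(\DD)$ is the
\emph{obstruction class}. It vanishes exactly when some lift is a Maurer-Cartan
element. Since gauge transformations always lift, Theorem~\ref{control} shows that
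this happens exactly when the corresponding deformation lifts to $R$.

\begin{theorem}\label{obstruction}
The cycle $\Psi(\omega,\chi)$ is a boundary in $P$. In other words, every
obstruction class is killed by $\HC^-_{d-3}(A)\to\HC^{\mathrm{per}}_{d-3}(A)$.
\end{theorem}

By \eqref{lie} and \eqref{curv} we have $(D+L_x)^2=\tau L_\omega$ on $P\otimes R$,
and by \eqref{c1} we have $[D,I_\omega]=uL_\omega$. As $\tau\m=0$, the operator
\[
\widetilde D=D+L_x-\tau u^{-1}I_\omega
\]
is therefore an $R$-linear differential on $P\otimes R$. It reduces to $D$ modulo
$\m$.

\begin{lemma}\label{lift}
The reduction map $(P\otimes R,\widetilde D)\to(P,D)$ is surjective on cohomology.
\end{lemma}
\begin{proof}
Choose $N\ge1$ with $\m^N=0$, and put
\[
F^jR=\m^j+k\tau\quad(0\le j\le N),\qquad F^jR=0\quad(j>N).
\]
This filtration is multiplicative because $\tau\m=0$. We have $F^1R=\m$ and
$\tau\in F^NR$.

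Let $P'=P(A\otimes R)$ be the periodic complex of the \emph{$k$-algebra}
$A\otimes R$, with its undeformed product. Filter it by total weight: the
coefficients of a series in $F^jP'$ are sums of tensors $(a_0r_0,\dots,a_nr_n)$
with $a_i\in A$, $r_i\in F^{j_i}R$ and $\sum j_i\ge j$. Viewing $x$ and
$\tau\omega$ as cochains on $A\otimes R$, define on $P'$
\[
D'=D+L_x-u^{-1}I_{\tau\omega}.
\]
Here $D$ preserves the filtration, $L_x$ raises it by $1$, and $I_{\tau\omega}$
raises it by $N$. By \eqref{lie} and \eqref{c1} for $A\otimes R$,
\[
D'^2=-u^{-1}[L_x,I_{\tau\omega}]+u^{-2}I_{\tau\omega}^2,
\]
which takes values in $F^{N+1}P'$. So $(P'/F^{N+1}P',D')$ is a complex.

For $0\le j\le N$ its $j$-th graded piece is the weight $j$ part of
$(P(A\otimes\gr R),D)$. Let $\theta$ be the derivation of $A\otimes\gr R$ which
multiplies a homogeneous element by its weight. Then $I_\theta$ preserves weights,
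and in weight $j$ formula \eqref{c1} reads $[D,I_\theta]=uj$. As $k$ has
characteristic zero, the pieces with $j>0$ are acyclic. The piece with $j=0$ is
$P$. Hence $P'/F^{N+1}P'\to P$ is a quasi-isomorphism.

It remains to factor this map through $(P\otimes R,\widetilde D)$. Consider
\[
P'\to P\otimes R,\qquad
(a_0r_0,\dots,a_nr_n)\mapsto(a_0,\dots,a_n)\otimes r_0\cdots r_n.
\]
It kills $F^{N+1}P'$, since $F^{N+1}R=0$. It intertwines $D'$ and $\widetilde D$,
since the formulas for $D$, $L_x$ and $I_{\tau\omega}$ only rotate entries,
multiply them, insert $1$, and apply $R$-multilinear cochains. So it gives the
desired factorization.
\end{proof}

\begin{proof}[Proof of Theorem \ref{obstruction}]
Put $c=u^{-1}\Psi(\omega,\chi)=\chi-u^{-1}I_\omega\eta$. By \eqref{mc} and
\eqref{curv},
\[
\widetilde D(\eta+\xi)=\tau c.
\]
Use Lemma~\ref{lift} to lift a homogeneous basis of $H^\bullet(P)$ to
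$\widetilde D$-cycles. This defines an $R$-linear chain map
\[
(H^\bullet(P)\otimes R,0)\longrightarrow(P\otimes R,\widetilde D).
\]
It is a quasi-isomorphism, because it is one on each graded piece of the finite
$\m$-adic filtration. On cohomology it sends $[c]\otimes\tau$ to $[\tau c]=0$.
Hence $[c]=0$.
\end{proof}

This completes the proof of Theorem~\ref{main}. We also recover the following
consequence, drawn in \cite[\S12]{TV}.

\begin{corollary}
The Calabi-Yau deformations of $A$ are unobstructed whenever
$\HC^-_{d-3}(A)\to\HC^{\mathrm{per}}_{d-3}(A)$ is injective, and in particular
whenever $d\le3$.
\end{corollary}
\begin{proof}
The first claim follows from Theorems \ref{qis} and \ref{obstruction}. For the
second, $M_n=P_n$ for $n\le1$, so $\HC^-_n(A)=\HC^{\mathrm{per}}_n(A)$ for
$n\le0$.
\end{proof}

\end{document}
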